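\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\title{\Large\textbf{Higgs mass beyond two loops in supersymmetric Kaluza-Klein theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the Higgs mass generated by a brane Yukawa coupling in a five-dimensional theory on $S^1/\mathbb{Z}_2$ with Scherk-Schwarz supersymmetry breaking. Wave-function renormalization is known to make this mass finite through two loops. We show that in the usual expansion this property fails at three loops. A divergence appears whose dependence on the twist no wave-function counterterm can cancel, and we compute its coefficient together with the leading double logarithm. We then keep in the propagator the brane kinetic term of the bulk field, which is already required as a one-loop counterterm. For any positive value of this term we prove that the Higgs mass, and every other vertex of the effective action, is ultraviolet finite to all orders in the Yukawa couplings, for any twist and any $\mu$-term. The only counterterms are the wave-function renormalizations of the massless four-dimensional Wess-Zumino model. Gauge couplings are neglected throughout.
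\end{abstract}

\section{Introduction}

When supersymmetry is broken by Scherk-Schwarz boundary conditions~\cite{SS} on a dimension of radius $R$, the top quark generates a negative squared Higgs mass of order $1/R^2$ which is finite at one loop~\cite{oneloop,DQ}. The breaking is non-local, and general arguments indicate that it allows no soft mass counterterm at any order~\cite{general}. These arguments do allow infinitely many supersymmetric counterterms of higher dimension, and those can feed into the Higgs mass through loops. The absence of a mass counterterm therefore does not tell us whether the mass can be computed from finitely many parameters.

Delgado, von Gersdorff and Quir\'os~\cite{DGQ} answered this question at two loops for the Yukawa sector of the model of Ref.~\cite{DQ}, with $\mu=0$. They found that wave-function renormalization removes all divergences, one of which is linear. Ghilencea and Nilles~\cite{GN} pointed out that it is unclear whether such an absorption continues at higher orders. Later work includes further two-loop calculations~\cite{twoloop}, the discovery of higher-derivative counterterms in the Higgs self-energy at non-zero momentum~\cite{GL}, and a one-loop analysis of bulk and brane divergences in gauge-Yukawa theories~\cite{CIPP}. The analogous question in gauge-Higgs unification is discussed in Ref.~\cite{HSY}, and Ref.~\cite{Benakli} is a recent review of Scherk-Schwarz breaking. We know of no three-loop result for the mass considered in Ref.~\cite{DGQ}, and of no all-order result that uses finitely many counterterms.

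Here we give both. They concern two treatments of the brane kinetic term of the bulk top multiplet, whose coefficient is a length $r$. In Ref.~\cite{DGQ} this operator occurs as a counterterm and $r=0$ at tree level. We show that in this expansion the two-loop result cannot be extended: at three loops the mass has a divergence proportional to $N_c(3N_c+4)$ which survives every wave-function renormalization. If instead $r>0$ is kept in the propagator, three wave-function renormalizations make the mass finite to all orders. They diverge only logarithmically and, at fixed dimensionless Yukawa coupling, do not depend on $R$, $r$, $\mu$ or the twist.

Brane kinetic terms and their effect on propagators are well studied~\cite{BKT}. In particular Morris~\cite{Morris} observed that in their presence brane interactions diverge no more strongly than in four dimensions, and our all-order result starts from this observation. A four-dimensional theory with broken supersymmetry normally has divergent scalar masses, so it remains to show that neither the twist nor the scale $1/r$ produces a new divergence. We do this with Polchinski's flow equation~\cite{Polchinski} and the inductive method of Ref.~\cite{KKS}. Flow equations were applied to the unbroken Wess-Zumino model in Refs.~\cite{WZflow}.

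Section~\ref{model} defines the model, its propagators and the regularization. Section~\ref{low} gives the one- and two-loop masses for arbitrary $r$. The all-order proof is in section~\ref{all}, and the three-loop divergence at $r=0$ is computed in section~\ref{three}. Section~\ref{concl} discusses the scope of the results.

\section{The model}
\label{model}

The fifth dimension is the interval $0\le y\le\ell=\pi R$. The singlet top belongs to a bulk hypermultiplet $(U^a,U'_a)$, $a=1,\dots,N_c$. The doublets $H$ and $Q_a$ are chiral superfields at $y=0$. The Lagrangian is
\begin{align}
\mathcal{L}={}&\int_0^\ell dy\left\{\int d^4\theta\,(U^\dagger U+U'^\dagger U')
+\Big(\int d^2\theta\,U\partial_yU'+\text{h.c.}\Big)\right\}\nonumber\\
&+\left\{\int d^4\theta\,(H^\dagger H+Q^\dagger Q+r\,U^\dagger U)
+\Big(\int d^2\theta\,W+\text{h.c.}\Big)\right\}_{y=0},
\label{lag}
\end{align}
with $W=\lambda\,U^a\,H\!\cdot\!Q_a$, where the dot is the $SU(2)$ invariant product. The model of Ref.~\cite{DGQ} has $r=0$. The Yukawa coupling of the zero modes is $h_t$, and for $r>0$ that of the superfields $\Phi_i=(H,Q,\sqrt r\,U)$ is $Y$:
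\begin{equation}
h_t^2=\frac{\lambda^2}{\ell+r},\qquad Y^2=\frac{\lambda^2}{r}.
\end{equation}
A second brane doublet and a $\mu$-term may be added. They are included in section~\ref{all} and omitted elsewhere.

We work in Euclidean space, keep the auxiliary fields, and write $\int_p=\int d^4p/(2\pi)^4$. The bosonic action of a brane multiplet is $p^2|\phi|^2-|F|^2-(F\,\partial_\phi W+\text{h.c.})$.

All vertices are at $y=0$, so only brane-to-brane propagators are needed. For $r=0$ and twist $\omega$, the scalar modes $U^{(l)}$ have masses $m_l=(l+\omega)/R$, $l\in\mathbb{Z}$, and the fermions have masses $l/R$~\cite{DGQ}. At the brane, $U=\ell^{-1/2}\sum_lU^{(l)}$ and $F_U=\ell^{-1/2}\sum_l(f^{(l)}-m_lU^{(l)})$, where the shifted auxiliary fields $f^{(l)}$ have propagator $-1$. Each mode thus contributes $1$, $-m_l$ and $-p^2$, divided by $\ell(p^2+m_l^2)$, to $\langle UU^\dagger\rangle$, $\langle UF_U^\dagger\rangle$ and $\langle F_UF_U^\dagger\rangle$. No $\delta(0)$ arises. The symmetric sum
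\[
\frac1\ell\sum_l\frac{1}{p+im_l}=\coth(\ell p+i\pi\omega)
\]
shows that the propagator matrix of $(pU,F_U)$ is $S\big(p\coth(\ell p+i\pi\omega)\big)$, where
\[
S(z)=\begin{pmatrix}\re z&\im z\\ \im z&-\re z\end{pmatrix},\qquad S(z)^{-1}=S(1/\bar z).
\]
The brane kinetic term adds $S(r)$ to the inverse of this matrix. For every $r\ge0$ we therefore have
\begin{equation}
\langle UU^\dagger\rangle=\re\cD^\omega,\qquad
\langle UF_U^\dagger\rangle=p\im\cD^\omega,\qquad
\langle F_UF_U^\dagger\rangle=-p^2\re\cD^\omega,
\end{equation}
\begin{equation}
\cD^\omega(p)=\frac{1}{rp^2+p\tanh(\ell p+i\pi\omega)} .
\label{prop}
\end{equation}
The fermion propagator is the massless one with $1/p^2$ replaced by $\cD^0$. The denominator in (\ref{prop}) has positive real part for $p>0$. We abbreviate
\begin{equation}
D_p=\cD^0(p),\qquad \Delta_p=\re\cD^\omega(p)-\cD^0(p),\qquad \widetilde D_p=p\im\cD^\omega(p).
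\end{equation}
Both $\Delta_p$ and $\widetilde D_p$ decay exponentially. Replacing the hyperbolic tangent by $1$ gives a supersymmetric theory, which we call the half-line theory.

Let $\chi$ be a smooth radial function, equal to $1$ for $p\le1$ and to $0$ for $p\ge2$. We regulate the matrix $C(p)$ of all propagators by
\begin{equation}
C^{k,\Lambda}(p)=\big[\chi(p/\Lambda)-\chi(p/k)\big]\,C(p).
\end{equation}
The factor is common to all components, so it respects supersymmetry. The effective interaction at the scale $k$ is defined, up to a field-independent term, by
\begin{equation}
e^{-L^{k,\Lambda}}=\exp\Big(\tfrac12\,\delta\cdot C^{k,\Lambda}\cdot\delta\Big)\,e^{-L_{\rm bare}}.
\label{Ldef}
\end{equation}
Here $\delta$ is the derivative with respect to the component fields, and $L_{\rm bare}$ consists of the superpotential and the counterterms. The vertices of $L^{k,\Lambda}$ are sums of connected amputated graphs. Near zero external momentum only one-particle irreducible graphs contribute, because $C^{k,\Lambda}$ vanishes for $p\le k$.

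We fix an arbitrarily small infrared cutoff $\epsilon>0$ and a renormalization scale $M\ge\epsilon$. A quantity is called finite if, at $k=\epsilon$, it has a limit as $\Lambda\to\infty$. The remaining integration over momenta below $2\epsilon$ does not involve $\Lambda$.

For constant $H$ and $F_H$, the quadratic part of $L^{\epsilon,\Lambda}$ has the form $\Gamma|H|^2+(\Gamma'H^\dagger F_H+\text{h.c.})-z_F|F_H|^2$. Eliminating $F_H$ gives the mass studied in Ref.~\cite{DGQ},
\begin{equation}
m_H^2=\Gamma+\frac{|\Gamma'|^2}{1+z_F}.
\label{mass}
\end{equation}
For $\mu\neq0$ the same elimination gives the mass matrix of the two doublets.

\section{One- and two-loop contributions to the Higgs mass}
\label{low}

For any multiplet write $\langle\phi\phi^\dagger\rangle=s$, $\langle FF^\dagger\rangle=-f$ and $\langle\phi F^\dagger\rangle=a$, and let $g$ be the scalar factor of the fermion propagator. A brane multiplet has $s=g=1/p^2$, $f=1$ and $a=0$. A loop of multiplets 2 and 3, with momenta $q$ and $q'=p-q$, gives multiplet 1 the self-energies
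\begin{align}
\Gamma_{\phi\phi}&=\lambda^2\!\int_q\big(s_2f_3+f_2s_3-2a_2a_3+2\,q\!\cdot\!q'g_2g_3\big),
&\Gamma_{FF}&=-\lambda^2\!\int_qs_2s_3,\nonumber\\
p^2\Gamma_\psi&=\lambda^2\!\int_q\big(p\!\cdot\!q\,g_2s_3+p\!\cdot\!q's_2g_3\big),
&\Gamma_{\phi F}&=-\lambda^2\!\int_q(a_2s_3+s_2a_3).
\label{self}
\end{align}
Here $\Gamma_\psi$ multiplies the fermion kinetic term. The number of such loops is $c_i=N_c,1,2$ for $H,Q,U$.

Setting $p=0$ we obtain
\begin{equation}
m^2_{(1)}=2N_c\lambda^2\int_p\Delta_p,\qquad
\Gamma'_{(1)}=-N_c\lambda^2\int_p\frac{\widetilde D_p}{p^2}.
\label{m1}
\end{equation}
For $r=0$,
\begin{equation}
\Delta_p=\frac2p\sum_{l\ge1}e^{-2l\ell p}\,(\cos2\pi l\omega-1),
\label{fourier}
\end{equation}
and (\ref{m1}) becomes the known result $\frac{N_ch_t^2}{8\pi^4R^2}\sum_l(\cos2\pi l\omega-1)/l^3$.

The sign is the same for all $r$. With $u=e^{-2\ell p-2\pi i\omega}$ and $t=(1-rp)/(1+rp)$,
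\[
p\,\cD^\omega=\frac1{1+rp}+\frac{2}{(1+rp)^2}\,\frac{u}{1-tu}.
\]
As $\omega$ varies, $u/(1-tu)$ describes a circle centred on the real axis, whose rightmost point is at $\omega=0$. Hence $\Delta_p<0$ for non-integer $\omega$.

Every line joins a vertex of $W$ to a vertex of $W^\dagger$, so there are no triangles. The two-loop graphs for $\Gamma$ are then obtained by correcting one line of the one-loop graph. The correction to the $U$ line is supersymmetric and amounts to $r\to r+2\lambda^2\int_q1/(q^2q'^2)$. For the $Q$ line, (\ref{self}) gives
\begin{align*}
\delta s&=-\frac{\lambda^2}{p^4}\int_q\frac{(q^2+q'^2)\Delta_q+p^2D_q}{q'^2},
&\delta f&=-\lambda^2\int_q\frac{D_q+\Delta_q}{q'^2},\\
\delta g&=-\frac{\lambda^2}{p^4}\int_q\frac{p\!\cdot\!q'\Delta_q+p^2D_q}{q'^2},
&\delta a&=-\frac{\lambda^2}{p^2}\int_q\frac{\widetilde D_q}{q'^2}.
\end{align*}
These contribute to $\Gamma$ through
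\[
N_c\lambda^2\int_p\big[(p^2\delta s+\delta f)(D_p+\Delta_p)-2\,\delta a\,\widetilde D_p-2p^2\delta g\,D_p\big].
\]
For $r>0$ we add the counterterms $\delta Z_i\int d^4\theta\,\Phi_i^\dagger\Phi_i$, with the four-dimensional values
\begin{equation}
\delta Z_i=-c_iY^2\int_q\frac{[\chi(q/\Lambda)-\chi(q/M)]^2}{q^4}.
\label{Z1}
\end{equation}
We use $2p\cdot q'=p^2+q'^2-q^2$ and the angular average $\langle1/q'^2\rangle=1/\max(p^2,q^2)$. Both cutoffs can then be removed, and
\begin{align}
m^2_{(2)}={}&N_c^2\lambda^4\Big(\int_p\frac{\widetilde D_p}{p^2}\Big)^2
-N_c\lambda^4\int_p\Big\{4p^2\big[\re\big((\cD^\omega)^2\big)-D_p^2\big]I_U(p)+2\Delta_pI_Q(p)\Big\}\nonumber\\
&-N_c\lambda^4\int_p\int_q\frac{(p^2+q'^2)\Delta_p\Delta_q+q^2(2D_p+\Delta_p)\Delta_q-2\widetilde D_p\widetilde D_q}{p^2q'^2},
\label{m2}
\end{align}
where
\[
I_U=\frac1{8\pi^2}\Big(\frac12+\log\frac{\bar M}p\Big),\qquad
I_Q=\frac1{8\pi^2}\int_0^\infty\!dq\,\Big[\frac{q^3D_q}{\max(p^2,q^2)}-\frac{\Theta(q-\bar M)}{rq}\Big].
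\]
Here $\Theta$ is the step function, and the scale $\bar M\propto M$ is fixed by
\[
\int_0^\infty\frac{dq}q\,\big[(1-\chi(q/M))^2-\Theta(q-\bar M)\big]=0 .
\]

All integrals in (\ref{m2}) converge. At $r=0$ the unsubtracted integrand is that of Ref.~\cite{DGQ}, except that our $I_U$ term is twice as large because both doublet components run in the $U$ self-energy. The linear divergence found there comes from
\[
\frac{\lambda^2}{8\pi^2}\int_0^\Lambda\frac{dq}{1+rq}=\frac{\lambda^2}{8\pi^2r}\log(1+r\Lambda),
\]
which tends to $h_t^2R\Lambda/8\pi$ as $r\to0$. The limits $r\to0$ and $\Lambda\to\infty$ thus do not commute.

\section{The Higgs mass to all orders}
\label{all}

The proof applies to a larger class of models. We take finitely many chiral superfields $\Phi_i$ at $y=0$, with any homogeneous cubic superpotential. Each $\Phi_i$ is either a brane field or $\sqrt{r_i}$ times the boundary value of a massless hypermultiplet, with twist $\omega_i$ and brane kinetic term $r_i>0$. Supersymmetric masses of the brane fields, such as $\mu$, are kept exactly in $C$.

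\subsection{Power counting}
\label{pc}

Give the components $\phi,\psi,F$ the dimensions $d_a=1,\frac32,2$. We say that a propagator matrix has weight $j$ if, for every multi-index $w$,
\begin{equation}
|\partial_p^wC_{ab}(p)|\le c_w\,p^{\,d_a+d_b-4-j-|w|}\qquad(p\ge\epsilon).
\end{equation}
Decompose
\begin{equation}
r\cD^\omega=\frac1{p^2}-\frac1{p^2(1+rp)}+\Big(r\cD^\omega-\frac{r}{rp^2+p}\Big).
\end{equation}
The last term decays exponentially, together with all its derivatives. A supersymmetric mass changes the massless propagators by terms suppressed by at least one power of $p$. It follows that
\begin{equation}
C=C_0+C_1+C_2 ,
\label{split}
\end{equation}
with the following properties. The massless Wess-Zumino propagator $C_0$ has weight $0$. The matrix $C_1$ has weight $1$, and $C_0+C_1$ is supersymmetric. The matrix $C_2$ has weight $j$ for every $j$. We use nothing else about $C$ apart from Lorentz covariance.

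Differentiating (\ref{Ldef}) gives the flow equation
\begin{gather}
\partial_kL=A_C(L)+B_C(L,L),\label{flow}\\
A_C(L)=\tfrac12\,\delta\cdot\dot C\cdot\delta L,\qquad
B_C(L,L')=-\tfrac12\,\delta L\cdot\dot C\cdot\delta L'.\nonumber
\end{gather}
The kernel $\dot C=-C\,\partial_k\chi(p/k)$ is independent of $\Lambda$ and is supported in $k\le p\le2k$.

Let $L_{n,\alpha}$ be the vertex of order $n\ge1$ in the Yukawa couplings with a list $\alpha$ of external components. It vanishes if there are more than $n+2$ legs. Let $d_\alpha$ be the sum of the dimensions of the legs. It is an integer, since fermions occur in pairs.

In the equation for $L_{n,\alpha}$, the term $A$ contains vertices of order $n$ with two more legs, and the term $B$ contains only lower orders. Our inductions therefore go upwards in $n$ and, at fixed $n$, downwards in the number of legs.

A function $f$ of $k$, $\Lambda$ and momenta $p$ belongs to the class $\cS(d)$ if for every $w$ there are constants $c,m$ such that
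\begin{align}
|\partial_p^wf|&\le c\,k^{d-|w|}\,\Big(1+\log\frac k\epsilon\Big)^m\Big(1+\frac{|p|}k\Big)^m,\label{b1}\\
|\partial_\Lambda\partial_p^wf|&\le\frac{c}{\Lambda^2}\,k^{d+1-|w|}\,\Big(1+\log\frac\Lambda\epsilon\Big)^m\Big(1+\frac{|p|}k\Big)^m\label{b2}
\end{align}
for all $p$, all $\Lambda\ge M$ and all $\epsilon\le k\le\Lambda$. The constants may depend on $\epsilon$, $M$ and the parameters of the model. We have $\cS(d-1)\subset\cS(d)$ and $\cS(d)\,\cS(d')\subset\cS(d+d')$. A functional has weight $j$ if each vertex $L_{n,\alpha}$ belongs to $\cS(4-d_\alpha-j)$.

We need four rules, in which $d$ is an integer.

\begin{itemize}
\item[(a)] \emph{The vertices of $A_C(L)$ and of $B_C(L,L')$ belong to $\cS(3-d_\alpha-J)$, where $J$ is the sum of the weights of the factors.}

If $C$ has weight $j$, then $\dot C_{ab}\in\cS(d_a+d_b-5-j)$. In $A$ this multiplies a vertex with the extra legs $a,b$, and the integration over the shell gives $k^4$. In $B$ it multiplies two vertices, with the extra legs $a$ and $b$ respectively. In both cases the exponents add up to $3-d_\alpha-J$.

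\item[(b)] \emph{If $d\le-1$, $\partial_kf\in\cS(d-1)$ and $f=0$ at $k=\Lambda$, then $f\in\cS(d)$.}

Write $f=-\int_k^\Lambda dk'\,\partial_{k'}f$. The bound on the integrand is integrable at infinity and gives (\ref{b1}). In $\Lambda^2\partial_\Lambda\partial_p^wf$, up to logarithms and momentum factors, the endpoint contributes $\Lambda^{d+1-|w|}\le k^{d+1-|w|}$. The integral contributes $\int_k^\Lambda dk'\,k'^{\,d-|w|}\le k^{d+1-|w|}\log(\Lambda/\epsilon)$. This gives (\ref{b2}).

\item[(c)] \emph{If $d\ge0$, $f$ does not depend on momenta, $\partial_kf\in\cS(d-1)$ and the value of $f$ at $k=M$ is independent of $\Lambda$, then $f\in\cS(d)$.}

Integrate both bounds from $M$ to $k$.

\item[(d)] \emph{If $f|_{p=0}\in\cS(d)$ and all first momentum derivatives of $f$ belong to $\cS(d-1)$, then $f\in\cS(d)$.}

Use $f(p)=f(0)+\int_0^1d\tau\,p\cdot(\partial f)(\tau p)$.
\end{itemize}

\subsection{The counterterms}
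\label{ct}

Supersymmetry enters through the non-renormalization theorem~\cite{GRS}, in the following form. Suppose that the propagators are supersymmetric and that the vertices come from a superpotential and from local $D$-terms. Then every one-particle irreducible supergraph with at least one loop is a single $d^4\theta$ integral of the external superfields and their covariant derivatives. This is a statement about the algebra of covariant derivatives, so it is unaffected by scalar functions of momentum in the propagators. With our two cutoffs the coefficient functions are smooth in the external momenta, and their Taylor coefficients are local $D$-terms.

Up to total derivatives, the only Lorentz invariant local $D$-terms of dimension at most four are $\int d^4\theta\,\Phi_i^\dagger\Phi_j$. Hence, for the propagators $C_0$ or $C_0+C_1$, the Taylor terms of $L^{k,\Lambda}$ with $d_\alpha+|w|\le4$ are those of the Lagrangian
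\begin{equation}
\Big(\int d^2\theta\,W+\text{h.c.}\Big)+z_{ij}(k,\Lambda)\int d^4\theta\,\Phi_i^\dagger\Phi_j .
\label{NR}
\end{equation}
In particular the terms with $d_\alpha+|w|\le3$ vanish.

We take $L_{\rm bare}$ of the form (\ref{NR}), with $z=\delta Z$. We now turn on the three parts of (\ref{split}) one after another, keeping \emph{the same} $L_{\rm bare}$.

\medskip\noindent\emph{The four-dimensional theory.}
Let $L_0$ be the solution of (\ref{flow}) for $C_0$. At order $n$, $z(M,\Lambda)$ equals $\delta Z$ plus terms fixed by lower orders. The condition $z(M,\Lambda)=0$ therefore determines $\delta Z$ as a series in the Yukawa couplings, with coefficients that depend only on $\Lambda/M$. For the model (\ref{lag}) its first term is (\ref{Z1}).

We claim that $L_0$ has weight $0$. By induction and (a), $\partial_k(L_0)_{n,\alpha}\in\cS(3-d_\alpha)$. If $d_\alpha+|w|\ge5$, the derivative $\partial^w_p$ of the bare vertex vanishes, and (b) gives
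\[
\partial_p^w(L_0)_{n,\alpha}\in\cS(4-d_\alpha-|w|).
\]
If $d_\alpha+|w|=4$, the value at zero momentum is zero, a Yukawa coupling or a multiple of an entry of $z$. It belongs to $\cS(0)$ by (c). If $d_\alpha+|w|\le3$, this value is zero. Applying (d) downwards in $|w|$ proves the claim. Setting $k=\Lambda$ in (\ref{b1}) also shows that $\delta Z$ grows at most as a power of $\log\Lambda$ at each order.

\medskip\noindent\emph{The fifth dimension and the masses.}
Let $L_0+L_1$ be the solution for $C_0+C_1$. Then $L_1=0$ at $k=\Lambda$, and
\begin{equation}
\partial_kL_1=A_{C_1}(L_0)+B_{C_1}(L_0,L_0)+A_{C_0+C_1}(L_1)+B_{C_0+C_1}(L_1,2L_0+L_1).
\label{diff}
\end{equation}
We claim that $L_1$ has weight $1$. Every term on the right contains $C_1$ or $L_1$, so induction and (a) give $\partial_k(L_1)_{n,\alpha}\in\cS(2-d_\alpha)$. Rule (b) now applies whenever $d_\alpha+|w|\ge4$. In particular the terms of dimension four need no further subtraction. For $d_\alpha+|w|\le3$, the values at zero momentum vanish in both theories by (\ref{NR}). Rule (d) completes the induction.

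\medskip\noindent\emph{The breaking of supersymmetry.}
Let $L_0+L_1+L_2$ be the solution for $C$. Again $L_2=0$ at $k=\Lambda$. It obeys (\ref{diff}) with $(C_0,C_1,L_0,L_1)$ replaced by $(C_0+C_1,\,C_2,\,L_0+L_1,\,L_2)$. Every term contains $C_2$ or $L_2$. Suppose that the vertices of $L_2$ already treated belong to $\cS(-j)$ for every $j$. By (a) the same holds for $\partial_k(L_2)_{n,\alpha}$, and by (b) it holds for $(L_2)_{n,\alpha}$. This step needs neither a symmetry nor a subtraction.

\medskip
The full $L$ therefore has weight $0$. At $k=\epsilon$, the bound (\ref{b2}) can be integrated over $\Lambda$ up to infinity. We have proved the following result.

\medskip\noindent
\emph{Let all $r_i>0$, and add to the Lagrangian only the wave-function counterterms $\delta Z_{ij}$ of the massless four-dimensional Wess-Zumino model with the same Yukawa couplings. For any radius, twists and supersymmetric brane masses, and at every order in the Yukawa couplings, all vertices of $L^{\epsilon,\Lambda}$ converge as $\Lambda\to\infty$. The error is $O(\Lambda^{-1}\log^m\Lambda)$ for some $m$, uniformly for bounded momenta. In particular the Higgs mass matrix and all Higgs self-couplings are finite.}

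\medskip
The last step also shows that the supersymmetry breaking part of $L^{k,\Lambda}$ falls faster than any power of $k$, uniformly in $\Lambda$.

In the model (\ref{lag}) the global symmetries leave three constants, $\delta Z_H$, $\delta Z_Q$ and $\delta Z_U$. They renormalize $\lambda^2$ and $r$, which run logarithmically. At one loop,
\begin{equation}
\frac{d\log\lambda^2}{d\log M}=2(\gamma_H+\gamma_Q),\qquad
\frac{d\log r}{d\log M}=-2\gamma_U,\qquad
\gamma_i=\frac{c_iY^2}{16\pi^2}.
\label{RG}
\end{equation}
As a check, (\ref{m1}) and (\ref{m2}) give $M\partial_Mm^2_{(2)}=(2\gamma_U\,r\partial_r-2\gamma_Q)\,m^2_{(1)}$. Together with (\ref{RG}) this yields $dm_H^2/d\log M=2\gamma_Hm_H^2$ at this order, which is just the rescaling of the field $H$.

\section{Three-loop contribution to the Higgs mass at $r=0$}
\label{three}

We return to (\ref{lag}) and set $r=0$. By the \emph{minimal theory} we mean the one whose only counterterms are those of Ref.~\cite{DGQ},
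\begin{equation}
\int d^4\theta\,\big(\delta Z_H\,H^\dagger H+\delta Z_Q\,Q^\dagger Q+\delta r\,U^\dagger U\big).
\label{minimal}
\end{equation}
Their one-loop parts subtract the half-line self-energies at zero momentum and $k=M$. Their higher-order parts are arbitrary, provided that they do not depend on $\omega$ and grow at most as a power of $\Lambda$.

We first construct a finite theory by adding further counterterms. The divergence of the minimal theory is then minus the sum of the graphs that contain them.

\subsection{The additional counterterms}

We give the components of $U$ the dimensions $\frac32,2,\frac52$, so that the half-line propagator $\cD=1/p$ has weight $0$. The first induction of section~\ref{ct} now goes through with
\begin{equation}
L_{n,\alpha}\in\cS\big(4+\tfrac n2-d_\alpha\big),
\end{equation}
if we subtract at $k=M$ all $D$-terms of dimension at most $4+n/2$. Rule (a) is unchanged apart from the shift $n/2$, which is additive in $B$. The exponent is an integer because the number of $U$ legs has the parity of $n$. Rule (c) handles the subtracted terms, and (b) and (d) handle the rest. The third induction of section~\ref{ct} then shows that the same counterterms make the twisted theory finite. We call this the \emph{complete theory}. Its finiteness is the locality argument of Refs.~\cite{general} in our regularization.

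A counterterm of order $\lambda^n$ has the form $\int d^4\theta\,K$, where $K$ has dimension at most $2+n/2$. The number of superfields minus the number of their conjugates in $K$ has a common value $\nu$ for $H$, $Q$ and $U$, with $\nu\equiv n$ modulo 2. The $R$-symmetry of the half-line theory requires $2\nu$ more spinor derivatives $D$ than $\bar D$. Up to order six, Lorentz invariance then leaves the following operators besides (\ref{minimal}), listed by the order at which they can first appear:
\begin{equation}
\begin{array}{ll}
n=4:& H^\dagger\Box H,\quad Q^\dagger\Box Q,\quad\text{quartic terms in }H\text{ and }Q;\\[2pt]
n=5:& HQU\text{ with two }D\text{'s, and the conjugates};\\[2pt]
n=6:& U^\dagger\Box U,\quad H^\dagger H\,U^\dagger U,\quad Q^\dagger Q\,U^\dagger U .
\end{array}
\label{list}
\end{equation}
A graph without a $U$ line is supersymmetric and contributes to neither $\Gamma$ nor $\Gamma'$. The operators (\ref{list}) therefore do not affect $m_H^2$ at order $\lambda^4$, which reproduces the conclusion of Ref.~\cite{DGQ}. At order $\lambda^6$ they enter (\ref{mass}) only through $\Gamma$.

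We need the quartic counterterm explicitly. The one-loop K\"ahler potential is the sum of the ring supergraphs~\cite{Kahler}. For a background $(H,Q)$ the rings alternate between $U$ lines and brane lines. Omitting the cutoff factors, they give
\begin{equation}
K_1=\int_q\frac1{q^2}\Tr\log\Big(1+\frac{\lambda^2X}{q}\Big),\qquad
X_{ab}=H^\dagger H\,\delta_{ab}+Q_b^\dagger Q_a .
\end{equation}
The term linear in $X$ agrees with (\ref{self}). The quadratic term is cancelled by
\begin{gather}
K_4=\kappa\Big[N_c(H^\dagger H)^2+2\,H^\dagger H\,Q^\dagger Q+\sum_{a,b}|Q_a^\dagger Q_b|^2\Big],\label{K4}\\
\kappa=\frac{\lambda^4}2\int_q\frac{[\chi(q/\Lambda)-\chi(q/M)]^4}{q^4}\equiv\frac{\lambda^4\,T}{16\pi^2}.\nonumber
\end{gather}
For $\Lambda\ge2M$ we have $T=\log(\Lambda/M)+\text{const}$.

\subsection{Counterterm diagrams}
\label{diagrams}

Write $H=v+h$ with $v$ constant. At order $\lambda^6$, each contributing graph with a vertex from (\ref{list}) has exactly one $U$ line. Cutting this line leaves a supersymmetric kernel $|v|^2\sigma(p)\int d^4\theta\,U^\dagger U$. Closing it again gives the contribution
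\begin{equation}
\cM[\sigma]=2N_c\int_pp^2\Delta_p\,\sigma(p)
=\frac{N_c}{2\pi^2}\sum_{l\ge1}(\cos2\pi l\omega-1)\int_0^\infty\!dp\,p^4e^{-2l\ell p}\sigma(p)
\label{Mdef}
\end{equation}
to $m_H^2$, where we have used (\ref{fourier}) and absorbed the cutoff factor of the line into $\sigma$. The one-loop mass corresponds to $\sigma=\lambda^2/p^2$. We quote each $\sigma$ for $p>4\epsilon$. We drop terms whose contribution to (\ref{Mdef}) vanishes as $\Lambda\to\infty$.

The operator $H^\dagger H\,U^\dagger U$ gives a constant $\sigma$. So do $Q^\dagger\Box Q$ and the operators with $n=5$, because they multiply the one-loop kernel by $p^2$. We call the sum of these constants $b(\Lambda/M)$. It depends on this ratio alone, because the half-line subtraction conditions contain no other scale. Of the other operators in (\ref{list}), only the quartic ones contribute at this order.

The graphs with $K_4$ contain one vertex of $W$ and one of $W^\dagger$. We classify them by the number of external legs at the quartic vertex. In the first two classes, $\sigma$ is proportional to the loop of $h$ and $Q$,
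\begin{equation}
\mathcal{B}(p)=\int_q\frac{\text{cutoff factors}}{q^2(p-q)^2}
=\frac1{8\pi^2}\log\frac\Lambda p+c+c'\frac{\epsilon^2}{p^2}+O(p/\Lambda).
\end{equation}
The constants $c,c'$ depend on the graph through its cutoff factors. The $\epsilon$ dependence is exact for $p>4\epsilon$: the two infrared regions are then disjoint, and in each of them the angular average of the other propagator is $1/p^2$.

\begin{itemize}
\item \emph{Two external legs.} The relevant part of $K_4$ is
\[
2\kappa N_c\big(|v|^2h^\dagger h+|v^\dagger h|^2\big)+2\kappa|v|^2Q^\dagger Q .
\]
It changes the normalization of one line of the loop. The trace over the doublet index is $6N_c\kappa|v|^2$ for $h$ and $4\kappa|v|^2$ for $Q$. Hence $\sigma=-(6N_c+4)\kappa\lambda^2\mathcal{B}$.

\item \emph{One external leg.} A self-contraction of the quartic vertex gives a reducible graph, which vanishes at zero momentum. This leaves the vertex $2\kappa(v^\dagger h)Q^\dagger Q$, with its $Q^\dagger$ joined to the mass term $\lambda\,U\,v\!\cdot\!Q$, and the conjugate graph. The joining line cancels against the covariant derivatives at the vertex. Equivalently, one substitutes $Q\to(1-2\kappa\,v^\dagger h)Q$. The result is the cubic superpotential $-2\kappa\lambda\,(v^\dagger h)\,U\,v\!\cdot\!Q$. Contracting it with $W^\dagger$ and adding the conjugate gives $\sigma=-4\kappa\lambda^2\mathcal{B}$.

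\item \emph{No external leg.} The quartic vertex is self-contracted and acts as a shift of $\delta Z_Q$. Hence $\sigma\propto1/p^2$.
\end{itemize}

The minimal and complete theories may also differ in the higher-order parts of (\ref{minimal}). Of these only the two-loop $\delta Z_Q$ and $\delta r$ enter (\ref{mass}) at order $\lambda^6$. The first gives $\sigma\propto1/p^2$. The second gives $\delta r\,\partial_rm^2_{(1)}$, with cutoff factors inserted. At $r=0$, Eq.~(\ref{prop}) implies $\partial_r\Delta_p=\ell^{-1}\partial_p(p\Delta_p)$. An integration by parts puts this term in the form (\ref{Mdef}) as well, with $\sigma=-3\lambda^2\delta r/(\ell p^2)$.

The three-loop masses of the complete and minimal theories thus differ by $\cM[\sigma_{\rm ct}]$, where
\begin{equation}
\sigma_{\rm ct}=b(\Lambda/M)-\frac{(3N_c+4)\lambda^6}{64\pi^4}\,T\Big(\log\frac\Lambda p+\text{const}\Big)+\frac{a(\Lambda)}{p^2}
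\label{sct}
\end{equation}
and $a(\Lambda)$ depends on neither $p$ nor $\omega$.

\subsection{The divergence}

The leading growth of $b$ follows from the finiteness of the complete theory. In its half-line version, consider the coefficient of $|v|^2$ in the full $U^\dagger U$ kernel, with external leg corrections removed. It is finite at fixed $p>4\epsilon$, for every $M$.

At order $\lambda^4$ this coefficient consists of the $\delta Z_Q$ insertion and two loop graphs. One is the self-energy correction to the one-loop kernel $\lambda^2/p^2$. The other is the loop of $h$ and $Q$, in which the component $v\!\cdot\!Q$ has the propagator $1/[q^2(1+\lambda^2|v|^2\cD(q))]$. Their sum is
\begin{equation}
-\lambda^4\int_q\frac{\cD(q)}{(p-q)^2}\Big(\frac1{p^2}+\frac1{q^2}\Big),\qquad\cD(q)=\frac1q .
\label{s4}
\end{equation}

Now compare the terms of order $\lambda^6$ for the subtraction scales $M$ and $2M$. We ignore multiples of $1/p^2$ and terms that stay bounded as $\Lambda\to\infty$. Besides the change in $b$, there are three effects.
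\begin{itemize}
\item The one-loop $\delta Z_H$ and $\delta Z_Q$ change by constants. Their insertion in (\ref{s4}) gives only terms that we ignore.
\item The one-loop $\delta r$ increases by $\lambda^2\log2/4\pi^2$. It acts in (\ref{s4}) by $\cD\to\cD-\delta r$, which gives $2\lambda^6\log2\,\log\Lambda/64\pi^4$.
\item $T$ decreases by $\log2$. By (\ref{sct}) this gives $(3N_c+4)\lambda^6\log2\,\log\Lambda/64\pi^4$.
\end{itemize}
The total change must be bounded, so
\[
b(x)-b(x/2)=\frac{(3N_c+6)\lambda^6}{64\pi^4}\log2\,\log x+O(1).
\]
Summing over successive halvings of $x$ gives
\[
b(x)=\frac{(3N_c+6)\lambda^6}{128\pi^4}\log^2x+O(\log x).
\]
We insert this in (\ref{sct}) and reverse the sign. The three-loop mass of the minimal theory is then $\cM[\sigma_\Lambda]$ plus a finite term, where for $p>4\epsilon$
\begin{equation}
\sigma_\Lambda(p)=\frac{\lambda^6}{128\pi^4}\Big[(3N_c+2)\,T^2-2(3N_c+4)\,T\log\frac pM+O(T)\Big]-\frac{a(\Lambda)}{p^2}.
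\label{sigma}
\end{equation}
The $O(T)$ term is independent of $p$. The higher-order wave-function counterterms enter only through $a(\Lambda)$.

It remains to exclude a cancellation in the integral (\ref{Mdef}). Including their infrared cutoff factors, the functions $\sigma_\Lambda$ lie in a fixed finite-dimensional space, spanned by the kernels of section~\ref{diagrams}. The map from $\sigma$ to the function $\cM[\sigma]$ of $\omega$ is injective on this space. Indeed, if all Fourier coefficients in (\ref{Mdef}) vanish, then all moments of the finite measure $p^4e^{-2\ell p}\sigma(p)\,dp$ in the variable $e^{-2\ell p}\in[0,1]$ vanish. The Weierstrass theorem then gives $\sigma=0$.

The coefficient of $\log p$ in $\sigma$ is therefore a fixed linear combination of the values of $\cM[\sigma]$ at finitely many twists. By (\ref{sigma}) this combination grows as $\log\Lambda$. Adding finite constants to the one-loop counterterms does not change this. It amounts to non-zero subtraction values in rule (c), and it leaves $\kappa$ and section~\ref{diagrams} unchanged. We conclude:

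\medskip\noindent
\emph{For $r=0$, no choice of the wave-function counterterms (\ref{minimal}) makes the three-loop Higgs mass finite for all twists. With the one-loop subtractions specified above, its divergent part is $\cM[\sigma_\Lambda]$, given by (\ref{Mdef}) and (\ref{sigma}).}

\medskip
If the infrared cutoff is dropped in the last integration, the divergent part reads
\begin{align}
m^2_{(3)}\Big|_{\rm div}=\frac{3N_ch_t^6}{1024\,\pi^8R^2}\sum_{l\ge1}\frac{\cos2\pi l\omega-1}{l^5}
\Big[&(3N_c+2)\,T^2+2(3N_c+4)\,T\log l\nonumber\\
&+\beta_1(\Lambda)+\beta_2(\Lambda)\,l^2\Big].
\label{m3}
\end{align}
Here $\beta_1=O(T)$ depends on the regularization, and we have not computed it. The term $\beta_2\,l^2$ has the shape of the one-loop mass. It is the only term that two-loop wave-function counterterms can remove.

\section{Conclusions}
\label{concl}

We have determined how far wave-function renormalization controls the Higgs mass in the Yukawa sector of the model of Refs.~\cite{DQ,DGQ}. In the expansion around $r=0$ it suffices through two loops and no further. The three-loop divergence (\ref{m3}) calls for the supersymmetric operators (\ref{list}), and their finite coefficients are new parameters on which the mass depends. For $r>0$ it suffices at every order, including with a $\mu$-term and with any number of the fields in the bulk. The top sector then has the parameters $Y$, $r$, $\mu$, $R$ and $\omega$, and no other is required at any loop order.

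The two results are compatible because the expansion parameter for $r>0$ is $Y^2=\lambda^2/r$, which is infinite at $r=0$. For $N_c=3$, the one-loop running (\ref{RG}) gives $r\propto Y^{-2/3}$, so $r$ vanishes at the Landau pole of $Y$. The two expansions are related much as a four-fermion theory is related to a Yukawa theory~\cite{NJL}.

Our statements hold order by order in perturbation theory and concern ultraviolet divergences. We have not studied the limit $\epsilon\to0$ beyond two loops. As in any renormalizable theory, heavy physics may add higher-dimensional operators with finite coefficients, but for $r>0$ no divergence requires them. Finally, the proof of section~\ref{all} uses the fact that all interactions are on the brane. It does not cover bulk gauge or gravitational interactions, whose power counting away from the brane is not improved by a brane kinetic term.

\end{document}
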